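# A short computer-free proof of the Du–Feng–Zhou theorem on pentavalent symmetric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a non-abelian simple group acting vertex-transitively on a connected pentavalent symmetric graph. We prove, without machine computation, that the normal closure $T$ of $G$ in the automorphism group is simple. If $T\ne G$, then $(G,T)$ is $(\mathrm{PSL}_2(8),A_9)$ or $(A_{n-1},A_n)$ with $n\mid 2^9\cdot3^2\cdot5$. This reproves a theorem of Du, Feng and Zhou and removes two of its three exceptional pairs.

## 1. Introduction

All groups and graphs are finite. A graph is *symmetric* if its automorphism group is transitive on arcs.

**Theorem.** *Let $\Gamma$ be a connected pentavalent symmetric graph, and let $G\le\mathrm{Aut}\,\Gamma$ be a vertex-transitive non-abelian simple group. Then either $G\trianglelefteq\mathrm{Aut}\,\Gamma$, or $\mathrm{Aut}\,\Gamma$ has a non-abelian simple normal subgroup $T>G$ such that*
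$$(G,T)=(\mathrm{PSL}_2(8),A_9)\quad\text{or}\quad (G,T)=(A_{n-1},A_n)\ \text{ with } n\ge6,\ n\mid 2^9\cdot3^2\cdot5. \tag{$*$}$$

**Previous results.** Fang, Ma and Wang [4] studied the case of regular $G$. Du, Feng and Zhou [3, Theorem 1.1] proved the Theorem with two further possible pairs, $(A_{14},A_{16})$ and $(\Omega_8^-(2),\mathrm{Sp}_8(2))$. Theirs is the only proof I know of. It uses the classifications of pentavalent symmetric graphs of orders $12p$ and $2pq$, and many MAGMA computations of subgroups, coset graphs and automorphism groups.

Later, Ling and Lou [8] sharpened the result for Cayley graphs with soluble stabilizers, and Du and Feng [2] applied it to characteristically simple groups. Li and Lu [6] gave a reduction for all odd prime valencies. It leaves a soluble radical undetermined, and their list of exceptions concerns valency at least $7$.

**What is new.** We start from the same two classification results as [3], namely those of vertex stabilizers and of factorizations of simple groups. The rest is simpler.

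- No computer and no classification of graphs of given order is used. Instead we use the way two adjacent stabilizers fit together.
- One argument with a maximal normal subgroup replaces the separate analyses of the socle and the radical in [3].
- The conclusion is stronger, since the two further pairs are excluded by the same arguments as the other candidates.

Both alternatives in $(*)$ occur. The group $\mathrm{PSL}_2(5)<A_6$ is transitive on $K_6$. The $4$-homogeneous group $\mathrm{PSL}_2(8)<A_9$ is transitive on the disjointness graph of the $4$-subsets of a $9$-set. We do not determine which $n$ occur.

## 2. Quoted results

Throughout, $\Gamma$ is a connected pentavalent graph with vertex set $V$, and $\{u,v\}$ is an edge. Let $X\le \mathrm{Aut}\,\Gamma$ be arc-transitive. Then $X=\langle X_v,g\rangle$ for any $g\in X$ reversing the edge.

By Lorimer [9, Theorem 9], a normal subgroup $N$ of $X$ is either semiregular, or has at most two orbits with $N_v$ transitive on the neighbours of $v$. If $N$ has at least three orbits, then $X/N$ acts faithfully and arc-transitively on the quotient graph, which is connected and pentavalent.

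Write $L_v$ for the subgroup generated by the elements of order $5$ in $X_v$, and put $Q_v=O_2(X_v)$.

**Fact A** (Weiss [11], Guo–Feng [5]; see also Morgan [10]). *The order of $X_v$ divides $23040=2^9\cdot3^2\cdot5$, and $X_v$ has one of four types.*

- **(a)** *$X_v$ has order dividing $80$, and $|L_v|=5$.*
- **(b)** *$X_v\cong A_5$ or $S_5$.*
- **(c)** *$A_4\times A_5\le X_v\le S_4\times S_5$.*
- **(d)** *$\mathrm{ASL}_2(4)\le X_v\le \mathrm{A\Gamma L}_2(4)$ or $X_v\cong 2^6{:}\Gamma\mathrm L_2(4)$. Here $L_u,L_v$ form the same amalgam as the derived groups of the two maximal parabolic subgroups over a Borel subgroup of $\mathrm{PSL}_3(4)$ or $\mathrm{Sp}_4(4)$, respectively. The unipotent radicals are $Q_u,Q_v$.*

In particular, a vertex-transitive subgroup of $X$ is arc-transitive exactly when its vertex stabilizer has order divisible by $5$. We need four more consequences.

**(A1)** *If $9$ divides $|X_v|$, then $X_v$ has an element of order $15$.* Indeed, it contains $C_3\times A_5$.

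**(A2)** *If $X$ is simple, then $X=\langle L_u,L_v\rangle$.* This subgroup is normalized by $g$ and by $X_v=L_vX_{uv}$.

**(A3)** *In types* (b) *and* (c), *$L_v\cong A_5$ and $(L_v)_u\cong A_4$. In type* (b), *$(L_v)_u\le L_u$. In type* (c), *$(L_v)_u$ centralizes $L_u$.*

In type (b), $(L_v)_u=O^2(X_{uv})=(L_u)_v$. In type (c), $O^2(X_{uv})=E\times(L_v)_u$, where $E\cong A_4$ is normal in $X_v$ and centralizes $L_v$. The element $g$ permutes these two direct factors. It cannot normalize $E$, since $E$ is not normal in $X$. Hence $(L_v)_u=E^g$, which centralizes $L_u$.

**(A4)** *In type* (d), *$L_v$ is perfect, $Q_v$ is elementary abelian, and $Q_v/Z(L_v)$ is the natural module for $L_v/Q_v\cong\mathrm{SL}_2(4)$. Every involution of $L_v$ lies in $Q_w$ for some neighbour $w$ of $v$.*

The first sentence is the standard structure of these parabolic subgroups. For the second, the five Sylow $2$-subgroups of $L_v$ are the groups $Q_wQ_v$. For $a\in Q_w$ and $b\in Q_v\setminus Q_w$, the Chevalley commutator formula gives $(ab)^2=[a,b]\ne1$ unless $a\in Q_v$. So every involution of $Q_wQ_v$ lies in $Q_w\cup Q_v$. Finally, $Q_v$ is the union of the subgroups $Q_v\cap Q_w$, which are the preimages of the five $1$-spaces of the natural module.

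**Fact B** (Liebeck–Praeger–Saxl [7]; Fang–Ma–Wang [4, Lemma 3.3]). *Let $G<T$ be non-abelian simple groups with $T=GH$, where $H$ is one of the stabilizers in Fact A. Then $(G,T)$ satisfies $(*)$ or appears below, where $n=|T:G|$.*

| Row | $(G,T;n)$ |
|---|---|
| 1 | $(\mathrm{PSL}_2(7),\mathrm{PSU}_3(3);36)$, $(\mathrm{PSL}_2(11),M_{12};144)$, $(\mathrm{PSL}_2(25),{}^2F_4(2)';2304)$, $(\mathrm{PSL}_2(7),\mathrm{PSL}_3(4);120)$ |
| 2 | $(A_7,A_9;72)$, $(A_8,A_{10};90)$, $(A_7,A_{10};720)$, $(A_{14},A_{16};240)$ |
| 3 | $(\mathrm{PSL}_2(11),M_{11};12)$, $(M_{11},M_{12};12)$, $(M_{23},M_{24};24)$ |
| 4 | $(\mathrm{PSL}_2(7),A_7;15)$, $(\mathrm{PSL}_2(7),A_8;120)$, $(A_6,\mathrm{PSU}_4(2);72)$; also $T=\mathrm{Sp}_6(2)$ with $G=A_8,\ \mathrm{PSU}_3(3),\ A_7,\ \mathrm{PSL}_2(8)$ and $n=72,\ 240,\ 576,\ 2880$ |
| 5 | $(\mathrm{PSL}_2(16),\mathrm{Sp}_4(4);240)$, $(\Omega_8^-(2),\mathrm{Sp}_8(2);240)$, $(\mathrm{Sp}_6(2),\Omega_8^+(2);120)$, $(A_9,\Omega_8^+(2);960)$ |

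*Remark.* This is the list that the arXiv version of [3] quotes from [4], with the pair $(\mathrm{PSU}_3(3),\mathrm{Sp}_6(2))$ added, as it is missing there. The list can be read directly from [7] as follows.

- For $T=A_m$ with $m\ge11$, Theorem D of [7] gives $G=A_{m-k}$ with $k\le5$. Then $n\mid23040$ forces $k=1$ or $(m,k)=(16,2)$.
- For non-alternating $T$, one selects from Tables 1–6 of [7] the insoluble maximal factors whose index divides $23040$. They occur only in the following groups, with the indices shown: $M_{11}$ (12), $M_{12}$ (12, 144), $M_{24}$ (24), $\mathrm{PSL}_4(3)$ (40), $\mathrm{PSU}_3(3)$ (36), $\mathrm{PSU}_4(2)$ (36), $\mathrm{Sp}_4(4)$ (120), $\mathrm{Sp}_6(2)$ (36, 120, 960), $\mathrm{Sp}_8(2)$ (120), $\Omega_8^+(2)$ (120, 960).
- For these groups, and for $A_m$ with $m\le10$, one reads $G$ from the Atlas [1].

We keep $\mathrm{PSL}_3(4)$ and ${}^2F_4(2)'$ only so that our list contains the quoted one.

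We also use the solubility of outer automorphism groups of simple groups, the Schur covers of $A_m$ [12, §2.7], and some Atlas facts about the groups in the table, stated where needed.

## 3. Two local lemmas

We keep the notation of Section 2.

**Lemma 1.** *Let $G\le X$ be simple, vertex-transitive and not normal in $X$. If $5\nmid|X:G|$, then $G$ is arc-transitive, $G_v$ has type* (a), *and $X_v$ does not. In particular, $3$ divides $|X:G|$.*

*Proof.* Since $|X:G|=|X_v:G_v|$, the group $G$ is arc-transitive. If $L_v\le G$, then $G$ contains $\langle L_w:w\in V\rangle\trianglelefteq X$, and equals it by simplicity. So $L_v\not\le G$, and hence $X_v$ does not have type (a).

Suppose that $G_v$ does not have type (a). By Fact A it has a subgroup $Y\cong A_5$, and $Y<L_v$. So $X_v$ has type (d) and $L_v=Q_vY$.

By (A4), an involution $y\in Y$ lies in $Q_w$ for some neighbour $w$. It does not centralize $Q_v\le L_w$, so $G\cap Q_w\not\le Z(L_w)$. By transitivity, $G\cap Q_v\not\le Z(L_v)$. As $Y$ is irreducible on $Q_v/Z(L_v)$, it follows that $L_v=(G\cap L_v)Z(L_v)$. Taking derived groups gives $L_v\le G$, a contradiction. ∎

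A linear map is *fixed-point-free* if it fixes no non-zero vector.

**Lemma 2.** *Suppose that $X$ acts faithfully on $W=\mathbb F_2^8$, and that some $x\in X_v$ of order $5$ is fixed-point-free. Then $X_v$ does not have type* (d). *If it has type* (c), *then the elements of order $3$ in $L_v$ are fixed-point-free.*

*Proof.* Assume type (c) or (d), so that $Q_v\neq1$. Then $C_W(Q_v)$ and $[W,Q_v]$ are proper $X_v$-submodules with non-zero intersection. Every $x$-invariant subspace has dimension $0$, $4$ or $8$. Hence
$$W_v:=C_W(Q_v)=[W,Q_v]$$
has dimension $4$, and $L_v$ is irreducible on $W_v$ and on $W/W_v$.

In type (c), $Q_v$ has order $4$ and centralizes $L_v$. The maps $z-1$, for $z\in Q_v$, give four distinct $L_v$-homomorphisms $W/W_v\to W_v$. By Schur's lemma the two modules are isomorphic and their endomorphism field contains $\mathbb F_4$. So $L_v$ acts on each as $\mathrm{SL}_2(4)$, whose elements of order $3$ are fixed-point-free.

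In type (d), choose $z\in Q_v$ such that $a=z-1$ has the largest possible rank $r>0$. By (A4), $z\in Q_w$ for a neighbour $w$. Put $z'=z^x$, $w'=w^x$ and $b=z'-1$. Two distinct Sylow $2$-subgroups of $A_5$ generate it, so $Q_w,Q_v,Q_{w'}$ generate $L_v$. Since $x\in L_v$, we get
$$W_w\cap W_v\cap W_{w'}=0,\qquad W_w+W_v+W_{w'}=W.$$
Now $\operatorname{im}a\le W_w\cap W_v$ and $\ker a\ge W_w+W_v$, and likewise for $b$ with $w'$. Therefore $\operatorname{im}a\cap\operatorname{im}b=0$ and $\ker a+\ker b=W$, so $a+b$ has rank $2r$. But $ab=0$, so $a+b=zz'-1$. This contradicts the choice of $z$. ∎

## 4. Simple overgroups

**Proposition 3.** *Let $G<T\le\mathrm{Aut}\,\Gamma$ be non-abelian simple groups, with $G$ vertex-transitive and $T$ arc-transitive. Then $(*)$ holds.*

*Proof.* Take $X=T$, $H=T_v$ and $n=|T:G|=|H:G_v|$. Since $T=GH$, it suffices to exclude the five rows of Fact B. In every row $3\mid n$, so $H$ does not have type (a). Type (b) requires $n\mid120$.

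The group $H$ is transitive on the cosets of $G$, with stabilizer $G_v$. So for a prime $p$:
$$\text{if } p\nmid |H|/n,\text{ then no element of order } p \text{ in } H \text{ is } T\text{-conjugate into } G. \tag{1}$$

**Row 1.** These groups $T$ have no element of order $15$, so $9\nmid|H|$ by (A1). This leaves only $T=\mathrm{PSL}_3(4)$. That group has a single class of elements of order $3$, contrary to (1).

**Row 2.** Here $G$ fixes two points in the natural action of $T=A_m$, so $H$ is $2$-transitive of degree $m$. As $n\nmid120$, the type is (c) or (d). The non-trivial abelian normal subgroup $Q_v$ is then regular, which forces $m=16$ and type (d). By (A4), no involution of $L_v$ fixes a point. So a Sylow $2$-subgroup of $L_v$, of order $64$, is semiregular on $16$ points, which is absurd.

**Row 3.** By Lemma 1, $G$ is arc-transitive and $G_v$ is a $\{2,5\}$-group with a normal subgroup $P$ of order $5$. So $9\nmid|H|$, which excludes type (c). Also $|H:N_H(P)|$ divides $n$, which excludes type (d), where this index is $96$. Thus $H=A_5$ or $S_5$, and $D=T_{uv}$ is $A_4$ or $S_4$.

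The group $N_D(P)$ is cyclic of order $2$ or $4$ respectively, and its involution lies in $O_2(D)$. It properly contains $G_{uv}$, which has order $|D|/n\le2$. Let $C\le N_D(P)$ contain $G_{uv}$ with index $2$. Let $y\in G$ reverse the edge, so that $y$ normalizes $D$ and $G_{uv}$. We claim that $y$ normalizes $C$.

- If $|G_{uv}|=2$, then $C$ is the only cyclic subgroup of order $4$ in $D\cong S_4$ containing $G_{uv}$.
- If $G_{uv}=1$, then $y$ is an involution and $D$ is regular on the cosets of $G$. So $y$ fixes exactly $|C_D(y)|$ cosets. In each of these three actions, an involution with a fixed point has exactly $n/3$ fixed points. Hence $y$ centralizes a Sylow $2$-subgroup of $D$, and so centralizes $C\le O_2(D)$.

This proves the claim, and it follows that $[C,y]\le G_{uv}$. As $C$ also normalizes $G_v=PG_{uv}$, it normalizes $\langle G_v,y\rangle=G$. But $C\not\le G$, and $G$ is maximal in the simple group $T$. This is a contradiction.

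**Row 4.** Each $T$ embeds in $\mathrm{Sp}_6(2)$. An element of order $5$ in $\mathrm{Sp}_6(2)$ has centralizer of order $30$, which excludes type (c). It is fixed-point-free on the spin module $\mathbb F_2^8$, so Lemma 2 excludes type (d). Thus the type is (b) and $n\mid120$, so $G=\mathrm{PSL}_2(7)$ and $T=A_7$ or $A_8$.

Now $G$ contains an element of order $3$ normalizing the group generated by a $7$-cycle, and this element has cycle type $3^2$. By (1), the elements of order $3$ in $L_v$ are $3$-cycles. Two of them generate $L_v\cong A_5$, so $L_v$ moves only five points. By (A3), $L_u$ moves at least four of the same points. So $T=\langle L_u,L_v\rangle$ moves at most six points, a contradiction.

**Row 5.** Let $W$ be the natural module of $T$, viewed as $\mathbb F_2^8$. Up to an automorphism of $T$, the subgroup $G$ is, in the order of the table:

- the natural $\Omega_4^-(4)$;
- the natural $\Omega_8^-(2)$;
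- the stabilizer of a non-singular vector;
- $A_9$ acting on the even-weight vectors of $\mathbb F_2^9$.

In each case $G$ has a subgroup of order $5$ that fixes a non-zero vector. All such subgroups of $T$ are conjugate, by the theorems of Witt and Sylow. Since $5\mid n$, (1) shows that the elements of order $5$ in $H$ are fixed-point-free. So Lemma 2 applies, and the type is (b) or (c).

*Suppose that $T$ is symplectic.* As $n=240$, the type is (c). Take $t\in(L_v)_u$ and $t'\in(L_u)_v$ of order $3$. They are fixed-point-free by Lemma 2.

Consider the $2^8$ quadratic forms $W\to\mathbb F_2$ that polarize to a fixed $T$-invariant non-degenerate alternating form. Any two differ by a linear form, so $t$ fixes exactly one of them, say $q$. By (A3), $L_u$ centralizes $t$ and therefore fixes $q$. Thus $q$ is also the unique form fixed by $t'$, and so $L_v$ fixes $q$ too. By (A2), $T$ fixes $q$. This is impossible, because $T$ is transitive on the non-zero vectors.

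*Suppose that $T=\Omega_8^+(2)$.* An element $t\in L_v$ of order $3$ is fixed-point-free on $W$. In type (c) this is Lemma 2. In type (b) we have $G=\mathrm{Sp}_6(2)$, so by (1) the non-degenerate space $C_W(t)$ has no non-singular vector and is therefore zero.

Triality permutes cyclically the two classes of fixed-point-free elements of order $3$ and the class of those with $2$-dimensional commutator space [1, p. 85]. We no longer need the description of $G$, so we may twist $W$ by triality and assume that $\dim[W,t]=2$.

Two conjugates of $t$ generate $L_v$, so $U_v=[W,L_v]$ has dimension at most $4$. Hence $U_v=[W,x]$ for $x\in L_v$ of order $5$. This is a $4$-space of minus type, and $L_v=\Omega(U_v)$. In type (b), (A3) gives $U_u\cap U_v\ne0$. Then $[W,T]=U_u+U_v\ne W$, which is false. So the type is (c).

The reflections in $\mathrm O(U_v)\cong S_5$ are its transpositions. Choose $e_1,\dots,e_4\in U_v$ whose reflections are $(12),(23),(34),(45)$, numbered so that $(L_v)_u$ fixes the letter $5$. Then $[W,(L_v)_u]=\langle e_1,e_2,e_3\rangle$. Choose $f_1,\dots,f_4\in U_u$ in the same way.

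By (A3), $(L_v)_u$ centralizes $\Omega(U_u)$, so it acts trivially on $U_u$. Hence $e_1,e_2,e_3$ are perpendicular to $U_u$. Likewise $f_1,f_2,f_3$ are perpendicular to $U_v$. So the reflections in
$$e_1,\ e_2,\ e_3,\ e_4,\ f_4,\ f_3,\ f_2,\ f_1$$
satisfy the Coxeter relations of $S_5\times S_5$ if $e_4\perp f_4$, and those of $S_9$ otherwise. They generate a group containing $\langle L_u,L_v\rangle=T$, whereas $|T|>9!$. ∎

## 5. Proof of the Theorem

The observation (2) and Step 1 below follow ideas in [6, §3]. The order comparisons in Step 3 and the final argument in Step 4 are adapted from [3]. All are proved here.

First,
$$\text{no two transitive non-abelian simple subgroups of }\mathrm{Aut}\,\Gamma\text{ centralize each other.} \tag{2}$$
Otherwise they would be the left and right regular representations of a simple group $S$. The five neighbours of $1$ would then form a union of conjugacy classes of $S$. So $S$ would embed in $S_5$ and equal $A_5$, whose non-trivial classes have at least $12$ elements.

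Put $T_0=\mathrm{Aut}\,\Gamma$, let $T_{i+1}$ be the normal closure of $G$ in $T_i$, and let $T$ be the last term of this series. **It suffices to prove that $T$ is simple.** Indeed, distinct non-abelian simple subnormal subgroups centralize each other. So (2) then gives $T\trianglelefteq\mathrm{Aut}\,\Gamma$, and Proposition 3 finishes the proof.

We may assume that $T\ne G$. Then no $T_i$ is semiregular, so by induction every $T_i$ is arc-transitive. The group $T$ is generated by conjugates of $G$. Hence it is perfect, and each of its proper normal subgroups meets $G$ trivially.

Let $K$ be a maximal normal subgroup of $T$, and use bars for images in $\overline T=T/K$. Then $\overline G\cong G$, and $|K|$ divides $|T:G|$, which divides $23040$. Since $T$ is perfect, $K$ cannot have exactly two orbits. We show that $K=1$.

**Step 1: $K$ is semiregular and soluble.** If $K_v\ne1$, then $K$ is transitive and $5$ divides $|K_v|$. So $\overline T\cong T_v/K_v$ is a $\{2,3\}$-group, contrary to Burnside's theorem. Thus $K$ is semiregular.

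Suppose that $T$ has a non-abelian chief factor $Y$ inside $K$. Each simple factor of $Y$ has order divisible by $5$, so $Y$ is simple. As $T$ is perfect and $\mathrm{Out}(Y)$ is soluble, $T/C_T(Y)\cong Y$. So $G$ embeds in $Y$, and
$$|G|\le|Y|\le|K|\le|V|\le|G|.$$
Thus $K\cong Y$ is regular, and $T=K\times C_T(K)$. The simple group $C_T(K)\cong\overline T$ is semiregular of order at least $|V|$, so it is also transitive. This contradicts (2).

**Step 2: $(\overline G,\overline T)$ satisfies $(*)$.** Put $R=O_2(K)$. The Fitting subgroup of $K/R$ has order dividing $45$, so its automorphism group is soluble and $T$ centralizes it. The Fitting subgroup of a soluble group contains its own centralizer. Hence
$$K/R\le Z(T/R). \tag{3}$$

If $T=KG$, then the perfect group $T/R$ is isomorphic to $K/R\times G$, so $K=R$. Then $|T:G|$ is a power of $2$, contrary to Lemma 1. Therefore $\overline G<\overline T$.

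If $K$ were transitive, then $\overline T\cong T_v$ would be $A_5$ by Fact A, and could not contain $\overline G$ properly. So $K$ has at least three orbits, and Proposition 3 applies to the quotient graph. In particular $\overline T=A_m$, where $m\in\{6,8,9,10\}$ or $m\ge12$.

**Step 3: $K$ is central.** Write $|R|=2^d$. The quotient graph has odd valency and hence even order, so $2^{d+1}$ divides $|G|$. There are three cases.

- If $m\in\{6,8\}$, then $d\le2$, and $5\nmid|\mathrm{GL}_d(2)|$.
- If $m\in\{9,10\}$, then $d\le5$, and $27\nmid|\mathrm{GL}_d(2)|$.
- If $m\ge12$, then $d\le9$, and $11\nmid|\mathrm{GL}_d(2)|$.

The odd part of $|\mathrm{Aut}\,R|$ divides $|\mathrm{GL}_d(2)|$, so in each case $|A_m|$ does not divide $|\mathrm{Aut}\,R|$. Hence $C_T(R)\not\le K$, and $T=K\,C_T(R)$. Then $T/C_T(R)$ is both soluble and perfect, so $R\le Z(T)$. By (3), $K$ lies in the second centre of $T$. This equals $Z(T)$ because $T$ is perfect.

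**Step 4: $K=1$.** Suppose not. The Schur multiplier of $A_m$ has order $2$ for $m\ge8$ and order $6$ for $m=6$. If $m=6$, then $T_v$ embeds in $A_6$, so $9\nmid|T_v|$ by (A1). As $|T:G|=6|K|$ divides $|T_v|$, this gives $3\nmid|K|$. So in all cases $|K|=2$, and $T$ is the double cover $2.A_m$.

In this cover, double transpositions lift to elements of order $4$. Since $G\cap K=1$, the group $\overline G$ contains no double transposition. This excludes $\overline G\cong A_{m-1}$, and leaves $G=\mathrm{PSL}_2(8)$ with $T=2.A_9$.

Let $S\le T$ be the preimage of a Sylow $2$-subgroup of the natural $A_6<A_9$. All involutions of $A_6$ are double transpositions, so the only involution of $S$ lies in $K$. As $K$ is semiregular, so is $S$. Thus $|S|=16$ divides $|V|$, which divides $|G|=504$. This contradiction shows that $K=1$, and the Theorem follows. ∎

## References

1. J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, *Atlas of Finite Groups*, Clarendon Press, 1985.
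2. J.-L. Du, Y.-Q. Feng, Pentavalent symmetric graphs admitting transitive non-abelian characteristically simple groups, arXiv:1708.05793.
3. J.-L. Du, Y.-Q. Feng, J.-X. Zhou, Pentavalent symmetric graphs admitting vertex-transitive non-abelian simple groups, *European J. Combin.* 63 (2017); arXiv:1701.01187.
4. X. G. Fang, X. S. Ma, J. Wang, On locally primitive Cayley graphs of finite simple groups, *J. Combin. Theory Ser. A* 118 (2011), 1039–1051.
5. S.-T. Guo, Y.-Q. Feng, A note on pentavalent $s$-transitive graphs, *Discrete Math.* 312 (2012), 2214–2216.
6. J. J. Li, Z. P. Lu, Symmetric graphs of prime valency with a transitive simple group, arXiv:2103.16870.
7. M. W. Liebeck, C. E. Praeger, J. Saxl, *The maximal factorizations of the finite simple groups and their automorphism groups*, Mem. Amer. Math. Soc. 86 (1990), no. 432.
8. B. Ling, B. G. Lou, Arc-transitive pentavalent Cayley graphs with soluble vertex stabilizer on finite nonabelian simple groups, arXiv:1702.05754.
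9. P. Lorimer, Vertex-transitive graphs: symmetric graphs of prime valency, *J. Graph Theory* 8 (1984), 55–68.
10. L. Morgan, On symmetric and locally finite actions of groups on the quintic tree, *Discrete Math.* 313 (2013).
11. R. M. Weiss, Presentations for $(G,s)$-transitive graphs of small valency, *Math. Proc. Cambridge Philos. Soc.* 101 (1987), 7–20.
12. R. A. Wilson, *The Finite Simple Groups*, Springer, 2009.
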